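\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\Serre}{\mathsf{e}}
\newcommand{\CR}{\mathcal{R}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Configuration spaces of varieties and of finite sets}
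\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $X$ be a complex quasi-projective variety, and let $\FF(X,n)\subset X^n$
be the space of injective maps from $\{1,\dots,n\}$ to $X$. Getzler
\cite{Getzler} showed that the $\SS_n$-equivariant Euler characteristic of
$\FF(X,n)$, in a large class of cohomology theories, is an explicit universal
function of the Euler characteristic of $X$. In this paper, we give a short
proof of his theorem, by reducing it to the case of a finite set equipped with
a permutation.

The best known instance of the theorem concerns mixed Hodge structures. For an
automorphism $g$ of finite order of a variety $Y$, put
$$
\Serre_g(Y)=\sum_{i,p,q}(-1)^i u^pv^q
\Tr\bigl(g\,\big|\gr_F^p\gr^W_{p+q}H^i_c(Y,\C)\bigr).
$$
When $g$ is the identity, this is the Serre polynomial $\Serre(Y;u,v)$.

\begin{theorem*}[Getzler]
Put $\alpha_j=\sum_{d|j}\mu(j/d)\,\Serre(X;u^d,v^d)$. For $\sigma\in\SS_n$,
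with $n_j$ the number of its $j$-cycles, we have
$$
\Serre_\sigma(\FF(X,n))=\prod_{j\ge1}\prod_{i=0}^{n_j-1}(\alpha_j-ij).
$$
\end{theorem*}

In the general statement \cite[Theorem 5.6]{Getzler}, which was formulated
with Chow motives in mind, $H^\bullet_c$ is replaced by a Serre functor with
values in a tensor category $\CR$. A representation $V$ of $\SS_n$ has a
multiplicity $\Serre(Y,V)\in K_0(\CR)$ in the Euler characteristic of an
$\SS_n$-variety $Y$, symmetric functions $f$ operate on $K_0(\CR)$ by
$x\mapsto f\circ x$, and the theorem asserts that
$$
\Serre(\FF(X,n),V)=\Phi_V\circ\Serre(X)
$$
for a certain explicit symmetric function $\Phi_V$. We prove it in this
generality, as an identity in $K_0(\CR)$ itself, which may have torsion.

The proof runs as follows. Sort the points of $X^n$ by their number $k$ of
distinct coordinates. This yields representations $V^{(k)}$ of $\SS_k$,
independent of $X$, such that $V^{(n)}=V$ and
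$$
\ch(V)\circ\Serre(X)=\sum_{k=0}^n\Serre\bigl(\FF(X,k),V^{(k)}\bigr),
$$
where $\ch$ is the Frobenius characteristic. Sort in the same way when $X$ is
a finite set with a permutation, and count fixed points. This yields
$$
\ch(V)=\sum_{k=0}^n\Phi_{V^{(k)}}.
$$
The two sides of the theorem therefore obey the same recursion, and so they
are equal. The first steps of this recursion recover the first entries of the
table in \cite{Getzler}:
$$
\begin{array}{l||l|l|l}
V & V^{(2)} & V^{(1)} & \Phi_V \\ \hline
V_1 & 0 & V_1 & s_1 \\ \hline
V_2 & V_2 & V_1 & s_2-s_1 \\
V_{1^2} & V_{1^2} & 0 & s_{1^2} \\ \hline
V_3 & V_2\oplus V_{1^2} & V_1 & s_3-s_2-s_{1^2} \\
V_{21} & V_2\oplus V_{1^2} & 0 & s_{21}-s_2-s_{1^2}+s_1 \\
V_{1^3} & 0 & 0 & s_{1^3}
\end{array}
$$

The stratification of $X^n$ is taken from \cite{Getzler}; Vakil and Wood
\cite{VW} use similar recursions in the Grothendieck ring of varieties.
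Getzler solves the recursion by developing plethysm of $\SS$-modules in $\CR$,
proving that their Grothendieck ring is a complete $\lambda$-ring, and
applying Cadogan's formula for a plethystic inverse. His second proof
\cite{Resolving}, for mixed Hodge modules, uses a resolution built from the
cohomology of $\FF(\C,n)$ and the character formula of Hanlon and Stanley. A
third route passes through the power structure of Gusein-Zade, Luengo and
Melle-Hern\'andez \cite{GLM}: it combines the laws of exponents for their
geometrically defined series $A(t)^{[X]}$ with the Euler product expansions of
Gorsky \cite{Gorsky-Adams} and Howe \cite[\S2]{Howe}. Our proof uses no
plethysm, resolution or power structure, and it does not require that
$K_0(\CR)$ satisfy the axioms of a $\lambda$-ring.

The combinatorics which we use instead is classical. Gorsky
\cite[\S2]{Gorsky-moduli} counts the same fixed points to treat the
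topological Euler characteristic, and Chen \cite{Chen} counts them for the
Frobenius map over a finite field. Proposition \ref{finite} is a form of
Littlewood's rule \cite{Littlewood} for restriction from a general linear
group to a symmetric group, and Assaf and Speyer \cite{AS} derive that rule
from the same decomposition of a tensor power. The technique of identifying a
symmetric function by its values on permutations is used systematically by
Orellana and Zabrocki \cite{OZ}. What we add, and have not found in the
literature, is the observation that this numerical calculation already implies
the theorem for every Serre functor.

Section 1 defines the functions $\Phi_V$, and Section 2 establishes the
recursion which they satisfy. Section 3 calculates the Euler characteristic of
a tensor power. In Section 4, we prove the main result, Theorem \ref{MAIN},
and deduce the formula for Serre polynomials stated above. No result of
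\cite{Getzler} is assumed.

\section{Symmetric functions}

Representations are finite-dimensional and defined over $\Q$. We use the
following facts from Macdonald \cite[I.2, I.7]{Macdonald}. The ring of
symmetric functions is $\Lambda=\Z[h_1,h_2,\dots]$, and it is contained in
$\Lambda_\Q=\Q[p_1,p_2,\dots]$. If $H(t)=\sum_{n\ge0}h_nt^n$, the elementary
symmetric functions and the power sums are given by
\begin{equation}\label{hep}
\sum_{n\ge0}e_n(-t)^n=H(t)^{-1},\qquad \sum_{d\ge1}p_dt^d=tH'(t)/H(t).
\end{equation}
For $\sigma\in\SS_n$ with $n_j$ cycles of length $j$, and a representation $V$
of $\SS_n$, put
$$
p_\sigma=\prod_jp_j^{n_j},\qquad
\ch(V)=\frac1{n!}\sum_{\sigma\in\SS_n}\Tr(\sigma|V)\,p_\sigma.
$$
The map $\ch$ is a ring isomorphism onto $\Lambda$ from the sum
$\bigoplus_nR(\SS_n)$ of the groups of virtual representations, with the
induction product. It sends the trivial representation to $h_n$, the sign
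representation to $e_n$, and the irreducible representation $V_\lambda$ to the
Schur function $s_\lambda$. The $V_\lambda$ are self-dual and absolutely
irreducible, and $p_\sigma=\sum_\lambda\Tr(\sigma|V_\lambda)s_\lambda$.

\begin{definition}
Let $a_j=\sum_{d|j}\mu(j/d)p_d$. With $\sigma$ and $V$ as above, put
$$
q_\sigma=\prod_j\prod_{i=0}^{n_j-1}(a_j-ij),\qquad
\Phi_V=\frac1{n!}\sum_{\sigma\in\SS_n}\Tr(\sigma|V)\,q_\sigma\in\Lambda_\Q.
$$
We abbreviate $\Phi_{V_\lambda}$ to $\Phi_\lambda$.
\end{definition}

These are Getzler's functions. Indeed, $n!/\prod_jj^{n_j}n_j!$ permutations
have the cycle type of $\sigma$, so that
$$
\sum_\lambda s_\lambda\otimes\Phi_\lambda
=\sum_{n\ge0}\frac1{n!}\sum_{\sigma\in\SS_n}p_\sigma\otimes q_\sigma
=\prod_{j\ge1}\sum_{m\ge0}p_j^m\otimes\binom{a_j/j}{m}
=\prod_{j\ge1}(1+p_j\otimes1)^{1\otimes a_j/j},
$$
and this is the series by which they are defined in \cite[\S2]{Getzler}. That
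$\Phi_V$ lies in $\Lambda$ will be part of Theorem \ref{MAIN}.

\section{Configurations in a finite set}

If $V$ and $M$ are representations of a finite group $G$, we write
$V\otimes_GM$ for the coinvariants of the diagonal action on $V\otimes M$.

Let $\Sur(n,k)$ be the set of surjections
$s:\{1,\dots,n\}\to\{1,\dots,k\}$. The element $(\sigma,\rho)$ of
$\SS_n\times\SS_k$ acts on it by $s\mapsto\rho s\sigma^{-1}$, and the action
of $\SS_k$ is free. A representation $V$ of $\SS_n$ determines representations
$$
V^{(k)}=V\otimes_{\SS_n}\Q[\Sur(n,k)]
$$
of the groups $\SS_k$. The map $v\otimes s\mapsto sv$ identifies $V^{(n)}$
with $V$. Since coinvariants for commuting actions may be taken in either
order, we have, naturally in the $\SS_k$-module $M$,
\begin{equation}\label{regroup}
V\otimes_{\SS_n}\bigl(\Q[\Sur(n,k)]\otimes_{\SS_k}M\bigr)
\cong V^{(k)}\otimes_{\SS_k}M.
\end{equation}

For any set $Y$, regard $Y^n$ as the set of maps $z:\{1,\dots,n\}\to Y$, on
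which $\sigma\in\SS_n$ acts by $z\mapsto z\sigma^{-1}$. A map which takes $k$
values is a surjection onto $\{1,\dots,k\}$ followed by an injection, and this
factorization is unique up to $\SS_k$. Thus composition, $(s,z)\mapsto zs$, is
a bijection
\begin{equation}\label{factor}
\coprod_{k=0}^n\bigl(\Sur(n,k)\times\FF(Y,k)\bigr)/\SS_k\longrightarrow Y^n.
\end{equation}
It commutes with $\SS_n$ and with all permutations of $Y$.

\begin{proposition}\label{finite}
For every representation $V$ of $\SS_n$, we have
$\ch(V)=\sum_{k=0}^n\Phi_{V^{(k)}}$.
\end{proposition}

\begin{proof}
Let $\tau$ be a permutation of a finite set $Y$, with $m_j$ cycles of length
$j$. Let $f\mapsto f(\tau)$ be the ring homomorphism $\Lambda_\Q\to\Q$ which
sends $p_d$ to the number $\sum_{j|d}jm_j$ of fixed points of $\tau^d$. By
M\"obius inversion, $a_j(\tau)=jm_j$. Now $\Lambda_\Q=\Q[a_1,a_2,\dots]$, and
any finite number of the $m_j$ may be prescribed arbitrarily in $\N$. It
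therefore suffices to show that the two sides have the same value at every
$\tau$.

The fixed points of $(\sigma,\tau)$ in $Y^n$ are the maps $z$ such that
$z\sigma=\tau z$. Mark one element in each cycle of $\sigma$. To give such a
map is to choose, for the marked element of each $j$-cycle, an image fixed by
$\tau^j$; hence there are $p_\sigma(\tau)$ of them. The map is injective if
and only if, for each $j$, these $n_j$ images lie in distinct cycles of $\tau$
of length exactly $j$. Hence the number of fixed points in $\FF(Y,n)$ is
$$
\prod_j\prod_{i=0}^{n_j-1}j(m_j-i)=q_\sigma(\tau).
$$
Multiplying these two counts by $\Tr(\sigma|V)$ and averaging over $\sigma$,
we obtain
$$
\Tr\bigl(\tau\,\big|\,V\otimes_{\SS_n}\Q[Y^n]\bigr)=\ch(V)(\tau),\qquad
\Tr\bigl(\tau\,\big|\,V\otimes_{\SS_n}\Q[\FF(Y,n)]\bigr)=\Phi_V(\tau),
$$
for all $n$ and $V$. By \eqref{factor} and \eqref{regroup}, there is a
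$\tau$-equivariant isomorphism
$$
V\otimes_{\SS_n}\Q[Y^n]\cong
\bigoplus_{k=0}^nV^{(k)}\otimes_{\SS_k}\Q[\FF(Y,k)],
$$
and the proposition follows on taking the trace of $\tau$.
\end{proof}

\section{Tensor powers in Karoubian categories}

Let $\CR$ be an essentially small $\Q$-linear additive category in which
idempotents have images, equipped with a bilinear symmetric monoidal
structure. This includes the Karoubian rrings of \cite{Getzler}, over any
field of characteristic zero. Let $K_0(\CR)$ be its Grothendieck ring with
respect to $\oplus$ and $\otimes$. The bounded $\N$-graded objects of $\CR$
form a category $\CR[\N]$ of the same kind, whose symmetry obeys the Koszul
sign rule. The Euler characteristic $\chi(A)=\sum_i(-1)^i[A^i]\in K_0(\CR)$ is
additive and multiplicative. We identify $\CR$ with the objects of degree $0$.

If a finite group $G$ acts on an object $M$ and $V$ is a representation of
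$G$, then $G$ acts diagonally on $V\otimes M$, a sum of $\dim V$ copies of
$M$. The coinvariants $V\otimes_GM$ exist, being the image of the idempotent
$|G|^{-1}\sum_gg$, and
$$
\Hom(B,V\otimes_GM)=V\otimes_G\Hom(B,M).
$$
By Yoneda's lemma, the usual rules for coinvariants of vector spaces remain
valid. We need three: the isomorphism \eqref{regroup}; Frobenius reciprocity,
$(\Ind_H^GV)\otimes_GM\cong V\otimes_HM$; and the rule that when $G$ permutes
the terms of a direct sum, each orbit contributes the coinvariants of one term
under its stabilizer.

Let $\Sym^nA$ denote the $\SS_n$-coinvariants of $A^{\otimes n}$. The third
rule gives
$\Sym^n(A\oplus B)\cong\bigoplus_i\Sym^iA\otimes\Sym^{n-i}B$, so the series
$H_A(t)=\sum_n\chi(\Sym^nA)t^n$ satisfies
\begin{equation}\label{exponential}
H_{A\oplus B}(t)=H_A(t)H_B(t).
\end{equation}
In particular, there is a unique group homomorphism
$$
\sigma_t=\sum_n\sigma_nt^n:K_0(\CR)\longrightarrow1+tK_0(\CR)[\![t]\!]
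$$
such that $\sigma_t([B])=H_B(t)$ for all $B$ in $\CR$. For $x\in K_0(\CR)$,
let $f\mapsto f\circ x$ be the ring homomorphism $\Lambda\to K_0(\CR)$ which
sends $h_n$ to $\sigma_n(x)$. These are the operations of \cite{Getzler},
where $\Phi_\lambda\circ x$ is written $\Phi_\lambda(x)$.

The next lemma is a standard extension of Macdonald's calculation for
symmetric products \cite{Macdonald-symmetric}; compare Deligne
\cite[\S1]{Deligne-tensor} and Heinloth \cite{Heinloth}.

\begin{lemma}\label{powers}
If $A$ is an object of $\CR[\N]$ and $V$ is a representation of $\SS_n$, then
$$
\chi\bigl(V\otimes_{\SS_n}A^{\otimes n}\bigr)=\ch(V)\circ\chi(A).
$$
\end{lemma}

\begin{proof}
As a function of $\ch(V)$, the left-hand side extends to an additive map
$\theta_A:\Lambda\to K_0(\CR)$. This is a ring homomorphism, since Frobenius
reciprocity gives
$$
\Ind_{\SS_n\times\SS_m}^{\SS_{n+m}}(V\otimes W)\otimes_{\SS_{n+m}}
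A^{\otimes(n+m)}\cong
\bigl(V\otimes_{\SS_n}A^{\otimes n}\bigr)\otimes
\bigl(W\otimes_{\SS_m}A^{\otimes m}\bigr).
$$
So we need only compare the two sides on the generators $h_n$, that is, show
that $H_A(t)=\sigma_t(\chi(A))$. By \eqref{exponential}, we may suppose that
$A$ is an object $B$ of $\CR$ placed in a single degree. If the degree is
even, the claim is the definition of $\sigma_t$. If it is odd, the sign rule
gives $\theta_A(h_n)=(-1)^n\theta_B(e_n)$. Applying $\theta_B$ to the first
identity of \eqref{hep}, we find that $H_A(t)=H_B(t)^{-1}=\sigma_t(-[B])$.
\end{proof}

\section{The main result}

Let $\EE$ be a functor from complex quasi-projective varieties and open
embeddings to $\CR[\N]$, and put $\Serre(Y)=\chi(\EE(Y))$. If $\SS_n$ acts on
$Y$ and $V$ is a representation of $\SS_n$, put
$$
\Serre(Y,V)=\chi\bigl(V\otimes_{\SS_n}\EE(Y)\bigr).
$$

\begin{definition}
We call $\EE$ a \textbf{Serre functor} if it takes disjoint unions to direct
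sums, is symmetric monoidal for the Cartesian product of varieties, and
satisfies
\begin{equation}\label{additive}
\Serre(Y,V)=\Serre(Y\setminus Z,V)+\Serre(Z,V)
\end{equation}
whenever $Z$ is an invariant closed subvariety of an $\SS_n$-variety $Y$.
\end{definition}

This is the notion used in \cite{Getzler}, with two tacit conventions written
out. The sign rule is needed there for Proposition 5.4. Additivity is
displayed there without a group action, but it is the equivariant form
\eqref{additive} which is invoked in the first line of the proof of
Theorem~5.6.

\begin{lemma}\label{strata}
If $\EE$ is a Serre functor and $V$ is a representation of $\SS_n$, then
$$
\ch(V)\circ\Serre(X)=\Serre(X^n,V)
=\sum_{k=0}^n\Serre\bigl(\FF(X,k),V^{(k)}\bigr).
$$
\end{lemma}

\begin{proof}
Since $\EE$ is symmetric monoidal, $\EE(X^n)\cong\EE(X)^{\otimes n}$
equivariantly, and the first equality is Lemma \ref{powers}.

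Let $Z_k\subset X^n$ be the locus of maps taking exactly $k$ values. Each
$Z_0\cup\dots\cup Z_k$ is closed and invariant, so
$\Serre(X^n,V)=\sum_k\Serre(Z_k,V)$ by \eqref{additive}. For $s\in\Sur(n,k)$,
the map $i_s:\FF(X,k)\to Z_k$, $z\mapsto zs$, is a closed embedding, being the
restriction over $Z_k$ of a diagonal $X^k\to X^n$. By \eqref{factor}, the
images of the $i_s$ partition $Z_k$ as $s$ runs over representatives of the
$\SS_k$-orbits; in particular, they are also open. The maps $\EE(i_s)$
together define a morphism
$$
\Q[\Sur(n,k)]\otimes_{\SS_k}\EE(\FF(X,k))\longrightarrow\EE(Z_k),
$$
which is well defined because $i_{\rho s}\,\rho=i_s$, and $\SS_n$-equivariant
because $\sigma\,i_s=i_{s\sigma^{-1}}$. As $\SS_k$ acts freely on $\Sur(n,k)$,
the source is a sum of copies of $\EE(\FF(X,k))$, one for each representative
$s$. The morphism is thus an isomorphism, since $\EE$ takes disjoint unions to
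direct sums. By \eqref{regroup}, $\Serre(Z_k,V)=\Serre(\FF(X,k),V^{(k)})$.
\end{proof}

Getzler's theorem is the case $V=V_\lambda$ of the following statement.

\begin{theorem}\label{MAIN}
For every representation $V$ of $\SS_n$, the function $\Phi_V$ lies in
$\Lambda$. For every Serre functor $\EE$ and every complex quasi-projective
variety $X$,
$$
\Serre(\FF(X,n),V)=\Phi_V\circ\Serre(X)\quad\text{in $K_0(\CR)$.}
$$
\end{theorem}

\begin{proof}
Since $V^{(n)}\cong V$, Proposition \ref{finite} and Lemma \ref{strata} read
\begin{align*}
\Phi_V&=\ch(V)-\sum_{k<n}\Phi_{V^{(k)}},\\
\Serre(\FF(X,n),V)&=\ch(V)\circ\Serre(X)
-\sum_{k<n}\Serre\bigl(\FF(X,k),V^{(k)}\bigr).
\end{align*}
Both assertions follow by induction on $n$, the sums being empty when $n=0$.
\end{proof}

To obtain the theorem of the introduction, let $\CR$ be the category of
finite-dimensional $\N^2$-graded complex vector spaces, so that
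$K_0(\CR)=\Z[u,v]$, and let
$$
\EE^i(Y)=\bigoplus_{p,q}\gr_F^p\gr^W_{p+q}H^i_c(Y,\C).
$$
By Deligne's theory \cite{Deligne-Hodge,PS}, the K\"unneth isomorphism and the
long exact sequence of a closed subvariety in $H^\bullet_c$ respect mixed
Hodge structures, and $\gr_F\gr^W$ is an exact tensor functor. Hence $\EE$ is
a Serre functor. Here $\sigma_t(u^pv^q)=(1-tu^pv^q)^{-1}$, so the second
identity of \eqref{hep} gives $p_d\circ f(u,v)=f(u^d,v^d)$, and
$a_j\circ\Serre(X)=\alpha_j$. Orthogonality of characters gives
$\sum_\lambda\Tr(\sigma|V_\lambda)\Phi_\lambda=q_\sigma$. Decomposing the
cohomology into isotypic parts and applying Theorem \ref{MAIN}, we conclude
that
$$
\Serre_\sigma(\FF(X,n))
=\sum_{\lambda\vdash n}\Tr(\sigma|V_\lambda)\,\Serre(\FF(X,n),V_\lambda)
=q_\sigma\circ\Serre(X)
=\prod_{j\ge1}\prod_{i=0}^{n_j-1}(\alpha_j-ij).
$$

\begin{thebibliography}{99}

\bibitem{AS} S. H. Assaf and D. E. Speyer, \emph{Specht modules decompose as
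alternating sums of restrictions of Schur modules}, Proc. Amer. Math. Soc.
\textbf{148} (2020); arXiv:1809.10125.

\bibitem{Chen} W. Chen, \emph{Twisted cohomology of configuration spaces and
spaces of maximal tori via point-counting}, arXiv:1603.03931.

\bibitem{Deligne-Hodge} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ.
Math. IH\'ES \textbf{40} (1971), 5--57; \textbf{44} (1974), 5--77.

\bibitem{Deligne-tensor} P. Deligne, \emph{Cat\'egories tensorielles}, Mosc.
Math. J. \textbf{2} (2002), 227--248.

\bibitem{Getzler} E. Getzler, \emph{Mixed Hodge structures of configuration
spaces}, arXiv:alg-geom/9510018.

\bibitem{Resolving} E. Getzler, \emph{Resolving mixed Hodge modules on
configuration spaces}, Duke Math. J. \textbf{96} (1999), 175--203.

\bibitem{Gorsky-Adams} E. Gorsky, \emph{Adams operations and power
structures}, Mosc. Math. J. \textbf{9} (2009); arXiv:0803.3118.

\bibitem{Gorsky-moduli} E. Gorsky, \emph{The equivariant Euler characteristic
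of moduli spaces of curves}, Adv. Math. \textbf{250} (2014); arXiv:0906.0841.

\bibitem{GLM} S. M. Gusein-Zade, I. Luengo and A. Melle-Hern\'andez, \emph{A
power structure over the Grothendieck ring of varieties}, Math. Res. Lett.
\textbf{11} (2004), 49--57.

\bibitem{Heinloth} F. Heinloth, \emph{A note on functional equations for zeta
functions with values in Chow motives}, Ann. Inst. Fourier \textbf{57} (2007),
1927--1945.

\bibitem{Howe} S. Howe, \emph{Motivic random variables and representation
stability, I: Configuration spaces}, Algebr. Geom. Topol. \textbf{20} (2020);
arXiv:1610.05723.

\bibitem{Littlewood} D. E. Littlewood, \emph{Products and plethysms of
characters with orthogonal, symplectic and symmetric groups}, Canad. J. Math.
\textbf{10} (1958), 17--32.

\bibitem{Macdonald-symmetric} I. G. Macdonald, \emph{The Poincar\'e polynomial
of a symmetric product}, Proc. Cambridge Philos. Soc. \textbf{58} (1962),
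563--568.

\bibitem{Macdonald} I. G. Macdonald, \emph{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{OZ} R. Orellana and M. Zabrocki, \emph{Symmetric group characters as
symmetric functions}, Adv. Math. \textbf{390} (2021), 107943.

\bibitem{PS} C. Peters and J. Steenbrink, \emph{Mixed Hodge structures},
Springer, 2008.

\bibitem{VW} R. Vakil and M. M. Wood, \emph{Discriminants in the Grothendieck
ring}, Duke Math. J. \textbf{164} (2015); arXiv:1208.3166.

\end{thebibliography}

\end{document}
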